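\documentclass[11pt,aps,prd,nofootinbib,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bbm,hyperref}
\allowdisplaybreaks
\newcommand{\ww}{\mathbbm{w}}
\newcommand{\dlog}{d\log}

\begin{document}

\title{\boldmath All-order structure of the planar and non-planar two-loop integrals for electroweak light-fermion contributions to $gg\rightarrow ZH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The planar master integrals (MIs) for the two-loop electroweak light-fermion contributions to $gg\rightarrow ZH$ are known through $\mathcal{O}(\epsilon^4)$. Because of nested square roots, eleven of them are available at that order only as one-fold integrals over Goncharov polylogarithms (GPLs). We show constructively that every planar integral evaluates to GPLs with algebraic arguments at every order in $\epsilon$. Only one quadratic polynomial in a Feynman parameter has to be rationalized, and the nested roots merely locate poles in the last integration. We give explicit all-order representations for the MI that depends on all five radicals at $\mathcal{O}(\epsilon^4)$ and for the two MIs normalized by nested roots. For the two non-planar topologies with a $WWH$ vertex, we show that every Laurent coefficient is a one-fold integral over GPLs in the Euclidean region. Both contain a sector with an elliptic maximal cut, which excludes a canonical $d\log$ system.

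\begin{description}
\item[keywords] Master integrals, Linear reducibility, Elliptic curves, $ZH$ associated production
\end{description}
\end{abstract}

\maketitle

\section{Introduction}
Higgs production in association with a weak boson was the leading channel in the observation of $H\rightarrow b\bar b$ at the LHC \cite{Hbb}, and it probes the $VVH$ coupling directly. The loop-induced process $gg\rightarrow ZH$ supplies about a tenth of the $ZH$ cross section and a much larger share of its theoretical uncertainty.

The leading order for this process has long been known \cite{LO}. The next-to-leading-order (NLO) QCD corrections were first obtained for an infinitely heavy top quark \cite{Altenkamp} and later with top-mass dependence \cite{NLOQCD}. Parton-shower matching and threshold resummation have since been added \cite{recent}.

Less is known about electroweak (EW) corrections. The two-loop light-fermion master integrals (MIs) have been computed for $gg\rightarrow H$ \cite{Aglietti}, $gg\rightarrow Hg$ \cite{Becchetti,BPST} and $gg\rightarrow HH$ \cite{BRT}. For $gg\rightarrow Hg$, which is the massless-$Z$ limit of the present kinematics, Bonetti, Panzer, Smirnov and Tancredi obtained Goncharov polylogarithms (GPLs) by integrating over Feynman parameters \cite{BPST}. For $gg\rightarrow ZH$, Li \textit{et al.} \cite{Li} solved canonical differential equations \cite{Henn} for the planar topologies through $\mathcal{O}(\epsilon^4)$. One of their alphabets contains five square roots, two of them nested. As a result, two MIs at $\mathcal{O}(\epsilon^3)$ and eleven at $\mathcal{O}(\epsilon^4)$ were left as one-fold integrals. A $d\log$ form alone does not guarantee that such integrals are GPLs \cite{BrownDuhr}, although GPL solutions exist in other cases with non-rationalizable roots \cite{roots}. To our knowledge, the non-planar topologies have not been treated analytically.

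This paper establishes three results. First, all planar integrals are GPLs at all orders in $\epsilon$, so none of the one-fold integrals of Ref.~\cite{Li} is needed. Second, all integrals of the two non-planar $WWH$ topologies are one-fold integrals over GPLs at all orders. Third, both non-planar topologies contain an elliptic sector. Our starting point is to turn one subloop into a propagator of variable mass, a device familiar from numerical EW calculations \cite{dispersive}. We combine it with the integration algorithm of Brown and Panzer \cite{Brown,HyperInt}. Rationalizing a quadric in parameter space was used in Ref.~\cite{Panzer}, and all-order one-fold representations of other elliptic integrals were studied in Ref.~\cite{HM}.

Section~\ref{sec:2} fixes the notation and Section~\ref{sec:3} sets up the method. Sections~\ref{sec:4} and \ref{sec:5} treat the planar and non-planar branches. Section~\ref{sec:6} contains the extension to the $ZZH$ vertex and analytic checks, and Section~\ref{sec:7} summarizes.

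\section{Kinematics and topologies}
\label{sec:2}
We consider $g(p_1)+g(p_2)\rightarrow Z(p_3)+H(p_4)$ with incoming momenta, and $s=(p_1+p_2)^2$, $t=(p_2+p_3)^2$, $u=(p_1+p_3)^2$. The dimensionless variables are
\begin{equation}
(\hat s,\,x,\,y,\,z,\,w)=-\frac{1}{m_W^2}\,(s,\,u,\,t,\,m_Z^2,\,m_H^2)\,,\qquad \hat s+x+y=z+w\,.
\end{equation}
From now on, scalar products are taken with reversed sign and in units of $m_W^2$, so that $p_3^2=z$ and $p_4^2=w$. With $d=4-2\epsilon$, the integrals of Ref.~\cite{Li} then read
\begin{equation}
I(a_1,\ldots,a_9)=(-1)^{a_1+\cdots+a_9}\,e^{2\epsilon\gamma_E}\int\frac{d^dl_1}{\pi^{d/2}}\frac{d^dl_2}{\pi^{d/2}}\,\frac{1}{D_1^{a_1}\cdots D_9^{a_9}}\,,
\end{equation}
where $D_9$ occurs only as a numerator and
\begin{equation}
\begin{gathered}
D_n=(l_1-P_n)^2\quad(n=1,\ldots,4)\,,\qquad D_5=(l_2-p_4)^2+1\,,\qquad D_6=l_2^2+1\,,\\
D_7=(l_1-l_2)^2\,,\qquad D_8=(l_1-l_2-p)^2\,.
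\end{gathered}
\end{equation}
In both families $P_1=0$, $P_2=-p_1$ and $P_4=p_4$. Writing $P_{mn}=P_m-P_n$, we have $P_{12}^2=0$, $P_{14}^2=w$, $P_{24}^2=y$, and
\begin{equation}
\begin{aligned}
\mathcal F_1:&\quad P_3=p_3+p_4\,,&&p=p_3\,,&&(P_{13}^2,P_{23}^2,P_{34}^2)=(\hat s,0,z)\,,\\
\mathcal F_2:&\quad P_3=p_2+p_4\,,&&p=-p_1\,,&&(P_{13}^2,P_{23}^2,P_{34}^2)=(x,z,0)\,.
\end{aligned}
\end{equation}
A branch consists of a sector and its sub-sectors. The planar branches $\mathcal B_1\subset\mathcal F_1$ and $\mathcal B_2\subset\mathcal F_2$ have lines $1$--$7$. The non-planar branch $\mathcal B_{1N}\subset\mathcal F_1$ has lines $1$--$3$ and $5$--$8$, and $\mathcal B_{2N}\subset\mathcal F_2$ has lines $2$--$8$. We work at generic points of the Euclidean region, where the invariants in the second Symanzik polynomial are positive.

Let $\lambda$ be the K\"all\'en function and $w=\ww^2/(1+\ww)$. The five radicals found in Ref.~\cite{Li} for $\mathcal B_2$ are
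\begin{equation}
\begin{gathered}
r_1^2=w(4+w)\,,\qquad r_2^2=(x+y)^2-4zw\,,\qquad r_3^2=\lambda(1+x-z,\,1+y-z,\,zw-xy)\,,\\
r_4^2=\lambda(\ww-x,\,\ww z,\,\ww+y+\ww y)\,,\qquad r_5^2=\lambda(\ww-y,\,\ww z,\,\ww+x+\ww x)\,.
\end{gathered}
\end{equation}

\section{Parametric-integration method}
\label{sec:3}
GPLs are defined by $G(h_n,\ldots,h_1;h)=\int_0^h dh'\,G(h_{n-1},\ldots,h_1;h')/(h'-h_n)$, with $G(\,;h)=1$ and $G(\vec 0_n;h)=\log^n h/n!$. We call a function \textit{polylogarithmic} if it is a finite sum of products of GPLs whose weights $h_i$, arguments and coefficients are algebraic functions of its variables. We use three known facts.

\begin{enumerate}
\item[(i)] Any Euclidean two-loop integral, with or without numerators, is a finite linear combination of quasi-finite integrals of its graph and of contractions of that graph. The coefficients are rational in $\epsilon$ and the invariants \cite{Tarasov,Panzer,quasifinite}. Up to a Gamma function, a quasi-finite integral is a projective integral of a monomial times $\mathcal U^{n_1+3\epsilon}\mathcal F^{n_2-2\epsilon}$ that converges near $\epsilon=0$. Here $\mathcal U,\mathcal F$ are the Symanzik polynomials and $n_{1,2}$ are integers. It can be expanded under the integral sign.

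\item[(ii)] Say that a function is of type $\mathcal S$, for a finite set $\mathcal S$ of polynomials, if it is built from iterated integrals of $\dlog f$ and from rational functions with poles on $f=0$, where $f\in\mathcal S$. Suppose that each $f\in\mathcal S$ is linear in $\xi$, $f=f_1\xi+f_0$. Then a convergent integral of such a function over $0<\xi<\infty$ is of the type given by the factors of the nonzero polynomials
\begin{equation}
f_1\,,\qquad f_0\,,\qquad [f,g]=f_1g_0-g_1f_0\qquad(f,g\in\mathcal S)\,.
\end{equation}
If all variables can be integrated in this way, the result is polylogarithmic. It is computed, constants included, by a finite algorithm \cite{Brown,HyperInt}.

\item[(iii)] GPLs with the same argument and different weight vectors are linearly independent over the rational functions of that argument \cite{Brown,HyperInt}.
\end{enumerate}
In (ii), other integration limits are handled by a M\"obius map, which amounts to adding to $\mathcal S$ the linear polynomials that vanish at the limits. The contour is deformed around singularities of individual terms that cancel in the sum. Polynomials may be factorized using algebraic functions of the parameters that are held fixed. Linearity is therefore automatic in the last variable to which (ii) is applied.

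We first integrate over $l_2$. Let $b_n$ be the Schwinger parameter of $D_n$, and put
\begin{equation}
b_5=B\alpha\,,\qquad b_6=B(1-\alpha)\,,\qquad b_7=B\tau(1-\gamma)\,,\qquad b_8=B\tau\gamma\,,
\end{equation}
with $\gamma=0$ in the planar branches. Completing the squares gives
\begin{equation}
\sum_{n=5}^8b_nD_n=B\big[(l_2-\alpha p_4)^2+\mu\big]+B\tau\big[(l_1-l_2-\gamma p)^2+\nu\big]\,,
\end{equation}
where
\begin{equation}
\kappa=\alpha(1-\alpha)w\,,\qquad \mu=1+\kappa\,,\qquad \nu=\gamma(1-\gamma)p^2\,.
\end{equation}
The Gaussian integral over $l_2$ replaces this sum by $b_0D_0$, with $b_0=B\tau/(1+\tau)$ and
\begin{equation}
D_0=(l_1-P_0)^2+M\,,\qquad P_0=\alpha p_4+\gamma p\,,\qquad M=(1+\tau)\Big(\frac{\mu}{\tau}+\nu\Big)\,.
\end{equation}
Hence $(\mathcal U,\mathcal F)=b_0\tau^{-1}(1+\tau)^2\,(U,F)$, where $U$ and $F$ are one-loop polynomials,
\begin{equation}
\label{eq:UF}
U=\sum_{n=0}^4b_n\,,\qquad F=U\Big(b_0M+\sum_{n=0}^4b_nP_n^2\Big)-\Big(\sum_{n=0}^4b_nP_n\Big)^2\,.
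\end{equation}
Each integrand in (i) is thus a polynomial times powers of $b_0$, $\tau$, $1+\tau$, $U$ and $F$. In $\mathcal B_1$, $\mathcal B_2$ and $\mathcal B_{2N}$ we have $\nu=0$. There we replace $\tau$ by $M\in(\mu,\infty)$, using
\begin{equation}
\label{eq:tau}
\tau=\frac{\mu}{M-\mu}\,,\qquad 1+\tau=\frac{M}{M-\mu}\,.
\end{equation}

The basic building block is a box made of $D_0$ and three massless lines $i,j,k$ with $P_{ij}^2=0$. Set $b_0=1$, $b_k=\xi$ and $q_n=P_{0n}^2$. Then
\begin{equation}
\begin{gathered}
U=b_i+b_j+S\,,\qquad F=b_iL_i+b_jL_j+R\,,\\
S=1+\xi\,,\qquad L_n=M+q_n+P_{nk}^2\,\xi\,,\qquad R=M+(M+q_k)\,\xi\,.
\end{gathered}
\end{equation}
The mass $M$ cancels in the combinations
\begin{equation}
Q_n=L_nS-R=P_{nk}^2\,\xi^2+(P_{nk}^2+q_n-q_k)\,\xi+q_n\qquad(n=i,j)\,.
\end{equation}
By (ii), the $b_i$ integration leaves $L_i$, $b_j+S$, $b_jL_j+R$ and $b_j(L_i-L_j)+Q_i$. These are linear in $b_j$, and the resultants of the last three are $Q_j$, $Q_j$ and $L_iQ_j$ up to sign. The $b_j$ integration therefore leaves
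\begin{equation}
\label{eq:set}
\{\,\xi,\ S,\ L_i,\ L_j,\ L_i-L_j,\ R,\ Q_i,\ Q_j\,\}\,.
\end{equation}
The discriminant of $Q_n$ is $\lambda_{nk}=\lambda(P_{nk}^2,q_n,q_k)$. Once $\sqrt{\lambda_{ik}}$ and $\sqrt{\lambda_{jk}}$ are adjoined, all members of \eqref{eq:set} split into factors linear in $\xi$. Only $L_i$, $L_j$ and $R$ depend on $M$. The only resultants in $\xi$ that are not linear in $M$ are
\begin{equation}
[R,L_n]=(M+q_n)(M+q_k)-P_{nk}^2M\,,
\end{equation}
and their discriminant is again $\lambda_{nk}$. We conclude:
\begin{quote}
\textit{If $q_i,q_j,q_k$, $\sqrt{\lambda_{ik}}$ and $\sqrt{\lambda_{jk}}$ are rational in the remaining variables, the three box parameters can be integrated out, and all polynomials that remain are linear in $M$.}
\end{quote}
For any two sides $K,K'$ of the triangle $(P_0,P_n,P_k)$ one has $\lambda_{nk}=4[(K\cdot K')^2-K^2K'^2]$. This gives the entries of Table~\ref{tab1}.

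\begin{table}[htbp]
\centering
\setlength{\tabcolsep}{10pt}
\begin{tabular}{|c|ccc|}
\hline
Branch & $(i,j,k)$ & $\lambda_{ik}$ & $\lambda_{jk}$\\ \hline
$\mathcal B_1$ & $(1,2,3)$ & $\alpha^2\lambda(\hat s,z,w)$ & $(q_2-q_3)^2$\\
$\mathcal B_1$ & $(2,3,4)$ & $(1-\alpha)^2(y-w)^2$ & $(1-\alpha)^2\lambda(\hat s,z,w)$\\
$\mathcal B_2$ & $(1,2,3)$ & $\alpha^2(x-w)^2$ & $\Delta(\alpha)$\\
$\mathcal B_2$ & $(4,3,2)$ & $(1-\alpha)^2(y-w)^2$ & $\Delta(\alpha)$\\
$\mathcal B_{1N}$ & $(1,2,3)$ & $(\alpha-\gamma)^2\lambda(\hat s,z,w)$ & $(q_2-q_3)^2$\\
$\mathcal B_{2N}$ & $(4,3,2)$ & $(\alpha+\gamma-1)^2(y-w)^2$ & quadratic in $\gamma$\\ \hline
\end{tabular}
\caption{Boxes and their discriminants. The quadratic $\Delta(\alpha)$ is given in Eq.~\eqref{eq:Delta}.}
\label{tab1}
\end{table}

Each branch has at most one discriminant whose square root is not rational in the Feynman parameters. It is a quadratic $\Delta=\Delta_2\eta^2+\Delta_1\eta+\Delta_0$ in $\eta=\alpha$ or $\eta=\gamma$. With $\delta=\Delta_1^2-4\Delta_2\Delta_0$, it is rationalized by
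\begin{equation}
\label{eq:chi}
\chi=2\Delta_2\eta+\Delta_1+2\sqrt{\Delta_2}\sqrt\Delta\,,\qquad
\eta=\frac{\chi+\delta/\chi-2\Delta_1}{4\Delta_2}\,,\qquad
\sqrt\Delta=\frac{\chi-\delta/\chi}{4\sqrt{\Delta_2}}\,.
\end{equation}
The interval $0<\eta<1$, deformed around any zeros of $\Delta$, maps to a path with algebraic endpoints.

Contracted graphs need no separate treatment. Setting some $b_n=0$ with $n\leqslant4$ replaces each $f$ by $f_0$, which rule (ii) retains. Contracting one of the lines $5$--$8$ fixes $\alpha$ or $\gamma$ at $0$ or $1$ and removes that integration. If a whole chain of lines between the two loop vertices is contracted, the integral factorizes. Its factors are tadpoles, bubbles, or massless triangles and boxes with a light-like leg, and the last are covered by the case $M=0$ above.

\section{Family branches $\mathcal B_1$ and $\mathcal B_2$}
\label{sec:4}
In the planar top sectors, Eq.~\eqref{eq:UF} describes a pentagon. It is degenerate, because $P_0=(1-\alpha)P_1+\alpha P_4$. We split the domain into two regions. Where $b_1/(1-\alpha)<b_4/\alpha$, we substitute
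\begin{equation}
b_0=\theta\,b_0'\,,\qquad b_1=(1-\alpha)(1-\theta)\,b_0'\,,\qquad b_4=\alpha(1-\theta)\,b_0'+b_4'\,,
\end{equation}
with $0<\theta<1$ and $b_0',b_4'>0$. The Jacobian is $(1-\alpha)b_0'$. Since $(1-\alpha)P_1^2+\alpha P_4^2=P_0^2+\kappa$, the polynomials \eqref{eq:UF} become those of the box $(0,2,3,4)$, with parameters $(b_0',b_2,b_3,b_4')$ and with $M$ replaced by
\begin{equation}
M'=\kappa+\theta\,(M-\kappa)\,.
\end{equation}
The other region gives the box $(0,1,2,3)$ in the same way, after exchanging $1\leftrightarrow4$ and $\alpha\leftrightarrow1-\alpha$. Both pieces converge, since the integrand is positive. We fix the projective scale by $b_0'=1$.

For $\mathcal B_1$, the square roots of all discriminants in Table~\ref{tab1} are rational in $\alpha$, and we set $\chi=\alpha$. For $\mathcal B_2$ we have $q_2=\alpha y-\kappa$ and $q_3=(1-\alpha)x-\kappa$, so that
\begin{equation}
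\label{eq:Delta}
\Delta(\alpha)=\lambda(z,q_2,q_3)=\big[\alpha y+(1-\alpha)x-z\big]^2-4\alpha(1-\alpha)(xy-zw)\,.
\end{equation}
We apply Eq.~\eqref{eq:chi} with $\Delta_2=r_2^2$ and $\Delta_1=2(y-x)(x-z)-4(xy-zw)$.

After the box integrations, the polynomials that involve $\theta$ or $M$ are
\begin{equation}
\theta\,,\qquad 1-\theta\,,\qquad M\,,\qquad M-\mu\,,\qquad \theta\,(M-\kappa)+\kappa-M_r\,,
\end{equation}
where the finitely many $M_r$ are rational functions of $\chi$. All are linear in $\theta$. Up to factors that depend only on $\chi$, the $\theta$ integration leaves $M$, $M-\mu$, $M-\kappa$ and $M-M_r$. These are linear in $M$. The $M$ integration leaves polynomials in the last variable $\chi$. By (i) and (ii) we obtain the first result:
\begin{quote}
\textit{Every Laurent coefficient of every integral in $\mathcal B_1$ and $\mathcal B_2$ is polylogarithmic. It is obtained by integrating in the order $b_i,\,b_j,\,b_k,\,\theta,\,M,\,\chi$.}
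\end{quote}
This includes the MIs $g_{46\text{--}52}$ and $g_{55\text{--}58}$ of $\mathcal B_2$, which are written as one-fold integrals in Ref.~\cite{Li}.

We now make the result explicit for the integrals that introduce $r_2$, $r_4$ and $r_5$. Let $J=I(0,1,1,0,1,1,1,0,0)$ in $\mathcal F_2$, and let $J_n$ be the same integral with $a_n=2$. Following the labels and normalizations of Ref.~\cite{Li}, we set
\begin{equation}
g_{46}=\epsilon^4r_2J\,,\qquad
g_{50}=\epsilon^3r_4\Big(J_5+\frac{J_6}{1+\ww}\Big)\,,\qquad
g_{51}=\epsilon^3r_5\Big(\frac{J_5}{1+\ww}+J_6\Big)\,.
\end{equation}
The origin of the nested roots is the factorization
\begin{equation}
\mu=-w\,(\alpha-e_+)(\alpha-e_-)\,,\qquad e_+=1+\frac1\ww\,,\qquad e_-=-\frac1\ww\,.
\end{equation}
At these two points $q_2=1+\alpha y$ and $q_3=1+(1-\alpha)x$, and therefore
\begin{equation}
\label{eq:nested}
\Delta(e_+)=r_4^2/\ww^2\,,\qquad \Delta(e_-)=r_5^2/\ww^2\,.
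\end{equation}
Thus $r_4$ and $r_5$ are two values of the single root $\ww\sqrt\Delta$. The preimages of $e_+$ and $e_-$ in the $\chi$ plane are
\begin{equation}
\chi_4^\pm=2r_2^2e_++\Delta_1\pm2r_2r_4/\ww\,,\qquad \chi_5^\pm=2r_2^2e_-+\Delta_1\pm2r_2r_5/\ww\,,
\end{equation}
and Eq.~\eqref{eq:chi} gives
\begin{equation}
\label{eq:kernels}
\frac{r_2\,d\alpha}{\sqrt\Delta}=\dlog\chi\,,\qquad
\frac{r_{4,5}\,d\alpha}{\ww\,(\alpha-e_{+,-})\sqrt\Delta}=\dlog\frac{\chi-\chi^+_{4,5}}{\chi-\chi^-_{4,5}}\,.
\end{equation}

After $D_5$ and $D_6$ are combined, the $l_2$ loop of $J$ is the bubble
\begin{equation}
\label{eq:disp}
\int\frac{d^dl}{\pi^{d/2}}\frac{1}{(l^2+\mu)^2(l-K)^2}=\frac{\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}\int_\mu^\infty dM\,\frac{M^{\epsilon-1}(M-\mu)^{-2\epsilon}}{K^2+M}\,,
\end{equation}
with $K=l_1-\alpha p_4$. The identity holds because the coefficient of $(-K^2)^n$ on both sides is $\mu^{-1-n-\epsilon}\,\Gamma(1-\epsilon)\Gamma(1+n+\epsilon)/\Gamma(2+n-\epsilon)$.

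The $l_1$ loop is then the one-loop triangle $T$ with lines $D_0,D_2,D_3$. Define
\begin{equation}
\begin{gathered}
C(M)=(M+q_2)(M+q_3)-zM=(M-M_+)(M-M_-)\,,\\
M_\pm=\tfrac12\big(z-q_2-q_3\pm\sqrt\Delta\big)\,,\qquad c_\epsilon=\Gamma(1-\epsilon)^2/\Gamma(1-2\epsilon)\,.
\end{gathered}
\end{equation}
Appendix~\ref{app:A} shows that $\mathcal T=\epsilon^2\sqrt\Delta\,T/\Gamma(1+\epsilon)$ is given exactly by
\begin{equation}
\label{eq:T}
\begin{aligned}
\mathcal T(M)&=\epsilon\int_M^\infty\Big[\frac{C(m)}{C(M)}\Big]^{\epsilon}\big[c_\epsilon z^{-\epsilon}-m^{-\epsilon}+\beta_2(m)+\beta_3(m)\big]\,\dlog\frac{m-M_+}{m-M_-}\,,\\
\beta_n(M)&=\epsilon\int_M^\infty\Big[\frac{m+q_n}{M+q_n}\Big]^{2\epsilon}m^{-\epsilon}\,\dlog\frac{m}{m+q_n}\,.
\end{aligned}
\end{equation}
A dot on $D_5$ or $D_6$ acts on Eq.~\eqref{eq:disp} as $-\alpha\,\partial_\mu$ or $-(1-\alpha)\,\partial_\mu$. The weights in $g_{50}$ and $g_{51}$ are
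\begin{equation}
\alpha+\frac{1-\alpha}{1+\ww}=-\frac{\mu}{\ww(\alpha-e_+)}\,,\qquad
\frac{\alpha}{1+\ww}+1-\alpha=\frac{\mu}{\ww(\alpha-e_-)}\,.
\end{equation}
With Eq.~\eqref{eq:kernels} and $\mathcal N=e^{2\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(1-\epsilon)/\Gamma(1-2\epsilon)$, we find
\begin{equation}
\label{eq:allorder}
\begin{aligned}
g_{46}&=-\epsilon^2\mathcal N\int\dlog\chi\int_\mu^\infty M^\epsilon(M-\mu)^{-2\epsilon}\,\mathcal T\,\dlog M\,,\\
g_{50}&=2\epsilon^2\mathcal N\int\dlog\frac{\chi-\chi_4^+}{\chi-\chi_4^-}\int_\mu^\infty M^\epsilon(M-\mu)^{-2\epsilon}\,\mathcal T\,\dlog\frac{M-\mu}{M}\,,\\
g_{51}&=-2\epsilon^2\mathcal N\int\dlog\frac{\chi-\chi_5^+}{\chi-\chi_5^-}\int_\mu^\infty M^\epsilon(M-\mu)^{-2\epsilon}\,\mathcal T\,\dlog\frac{M-\mu}{M}\,.
\end{aligned}
\end{equation}
Here $\chi$ runs over the image of $0<\alpha<1$. The last two lines hold for small $\epsilon<0$, and one integration by parts at $M=\mu$ allows them to be expanded. All singular points $0,\mu,-q_2,-q_3,M_\pm$ of the inner integrations are rational in $\chi$.

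For the leading coefficients there is a shorter route that introduces no radical beyond $r_1,\ldots,r_5$. Put $\rho=(M+q_2)(M+q_3)/(zM)$ and $f=M/\mu$. The bracket in Eq.~\eqref{eq:T} is $\epsilon\log\rho+\mathcal O(\epsilon^2)$. If $g^{(n)}$ denotes the coefficient of $\epsilon^n$, it follows that
\begin{equation}
\label{eq:lead}
\begin{aligned}
g_{46}^{(4)}&=-r_2\int_0^1d\alpha\int_\mu^\infty dM\,\frac{\log f\,\log\rho}{C}\,,\\
g_{50,51}^{(3)}&=\mp\frac{r_{4,5}}{\ww}\int_0^1\frac{d\alpha}{\alpha-e_\pm}\int_\mu^\infty dM\,\frac{\log\rho}{C}\,.
\end{aligned}
\end{equation}
We substitute $M=\kappa+\alpha v$, so that $v>1$ and $1/v<\alpha<1$. Then $C=\alpha\,(\alpha N+N_0)$ with
\begin{equation}
N=(v+y)(v-x)+zw\,,\qquad N_0=(x-z)v+xy-zw\,,
\end{equation}
and every factor is linear in $\alpha$:
\begin{equation}
\begin{gathered}
\frac{d\alpha\,dM}{C}=\frac{dv}{N}\,\frac{d\alpha}{\alpha-e_C}\,,\qquad
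f=\frac{(\alpha-e_0)(\alpha-e_M)}{(\alpha-e_+)(\alpha-e_-)}\,,\qquad
\rho=\rho_\infty\frac{\alpha-e_A}{\alpha-e_M}\,,\\
e_0=0\,,\quad e_M=1+\frac vw\,,\quad e_A=\frac{x}{x-v}\,,\quad e_C=-\frac{N_0}{N}\,,\quad \rho_\infty=-\frac{(v+y)(v-x)}{zw}\,.
\end{gathered}
\end{equation}
For any of these points $e$ and for $\varphi\in\{f,\rho\}$, define
\begin{equation}
\ell_e=\int_{1/v}^1\frac{d\alpha}{\alpha-e}\,,\qquad
H^\varphi_e=\int_{1/v}^1\frac{\log\varphi\,d\alpha}{\alpha-e}\,,\qquad
\Phi=\int_{1/v}^1\frac{\log f\log\rho\,d\alpha}{\alpha-e_C}\,.
\end{equation}
With $N_\pm=e_\pm N+N_0$, partial fractioning in Eq.~\eqref{eq:lead} gives
\begin{equation}
\label{eq:final}
g_{46}^{(4)}=-\int_1^\infty\frac{r_2\,dv}{N}\,\Phi\,,\qquad
g_{50,51}^{(3)}=\pm\int_1^\infty\frac{r_{4,5}\,dv}{\ww N_\pm}\,\big(H^\rho_{e_C}-H^\rho_{e_\pm}\big)\,.
\end{equation}

We differentiate the three functions with respect to $v$, as in Goncharov's formula \cite{Goncharov}, using
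\begin{equation}
\dlog(\alpha-e')\wedge\dlog(\alpha-e)=\dlog(e-e')\wedge\dlog\frac{\alpha-e}{\alpha-e'}\,.
\end{equation}
Let $n^\varphi_e=+1$ at the zeros of $\varphi$ and $n^\varphi_e=-1$ at its poles, and set $f_\infty=1$. Since $f(1/v)=1$, $f(1)=v$ and $\rho(e_C)=1$, we obtain
\begin{equation}
\label{eq:rec}
\begin{aligned}
d\ell_e={}&\dlog(1-e)-\dlog(1/v-e)\,,\\
dH^\varphi_e={}&\log\varphi(1)\,\dlog(1-e)-\log\varphi(1/v)\,\dlog(1/v-e)+\ell_e\,\dlog\varphi_\infty\\
&+\sum_{e'\neq e}n^\varphi_{e'}\,(\ell_e-\ell_{e'})\,\dlog(e-e')\,,\\
d\Phi={}&\log v\,\log\rho(1)\,\dlog(1-e_C)+\sum_e n^f_e\,\big(H^\rho_{e_C}-H^\rho_e\big)\,\dlog(e_C-e)\\
&-\sum_e n^\rho_e\,H^f_e\,\dlog(e_C-e)\,.
\end{aligned}
\end{equation}
All three functions vanish at $v=1$. The only constant is $\log[(1+y)/z]$, the common value of $\log\rho(1)$ and $\log\rho(1/v)$ there.

Every kernel in Eqs.~\eqref{eq:final} and \eqref{eq:rec} is an integer combination of $\dlog v$ and $\dlog(v-v_i)$, with the $v_i$ listed in Appendix~\ref{app:B}. In the variable $h=1-1/v$,
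\begin{equation}
\dlog v=-\frac{dh}{h-1}\,,\qquad \dlog(v-v_i)=\frac{dh}{h-h_i}-\frac{dh}{h-1}\,,\qquad h_i=1-\frac1{v_i}\,,
\end{equation}
so each integration only prepends a weight to a GPL. Equations~\eqref{eq:final} and \eqref{eq:rec} therefore express $g_{46}^{(4)}$, $g_{50}^{(3)}$ and $g_{51}^{(3)}$ as integer combinations of $G(\ldots;1)$ and $\log[(1+y)/z]\,G(\ldots;1)$, with weights in $\{1,h_i\}$. They apply as written when no $v_i$ lies on $[1,\infty)$, which is the case for large $m_W$ at fixed generic invariants. Elsewhere they apply by analytic continuation.

\section{Family branches $\mathcal B_{1N}$ and $\mathcal B_{2N}$}
\label{sec:5}
In the non-planar branches, Eq.~\eqref{eq:UF} already describes a box. We hold $\alpha$ fixed and treat it like a kinematic parameter.

For $\mathcal B_{2N}$ we have $\nu=0$, so Eq.~\eqref{eq:tau} applies. The only discriminant in Table~\ref{tab1} that is not a square is a quadratic in $\gamma$ with leading coefficient $(x-z)^2$. We rationalize it by Eq.~\eqref{eq:chi} with $\eta=\gamma$. The box integrations leave polynomials linear in $M$, and the $M$ integration leaves polynomials in $\chi$. Five integrations can therefore be done in the order $b_4,b_3,b_2,M,\chi$.

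For $\mathcal B_{1N}$ both square roots are rational in $\gamma$, but $\nu\neq0$. Here we need the singular points of the integrated box in $M$. Forming the coefficients and resultants of the set \eqref{eq:set} for $(i,j,k)=(1,2,3)$ gives the candidates
\begin{equation}
\label{eq:good}
0\,,\quad -q_1\,,\quad -q_2\,,\quad -q_3\,,\quad \widehat M_\pm=\tfrac12\Big[\hat s-q_1-q_3\pm(\alpha-\gamma)\sqrt{\lambda(\hat s,z,w)}\Big]\,.
\end{equation}
The resultants $[L_1,S]$, $[L_1,Q_2]$ and $[R,L_1-L_2]$ give three more,
\begin{equation}
\label{eq:bad}
\hat s-q_1\,,\qquad \frac{\hat s\,q_2}{q_2-q_3}-q_1\,,\qquad \frac{(q_1-q_2)\,q_3}{\hat s-q_1+q_2}\,.
\end{equation}
Because $P_{23}^2=0$ as well, the same function can be computed with $(i,j,k)=(3,2,1)$. That order gives \eqref{eq:good} and the images of \eqref{eq:bad} under $q_1\leftrightarrow q_3$. For $\alpha\neq\gamma$, the quantities $q_1,q_2,q_3,\hat s$ are independent linear functions of the invariants. The two lists therefore have only \eqref{eq:good} in common. By (iii), only these common points occur as GPL weights in $M$ or as poles of the coefficients. This comparison of orders is Brown's Fubini argument \cite{Brown}.

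Now put $c_1=\tau(1-\gamma)$ and $c_2=\tau\gamma$, so that $\tau=c_1+c_2$. Then
\begin{equation}
\begin{aligned}
\tau^2M&=(1+\tau)(\mu\tau+zc_1c_2)\,,\\
\tau(M+q_n)&=zc_1c_2+\tau(\mu+\nu+q_n)+\mu\,,\\
E_\pm\equiv\tau(M-\widehat M_\pm)&=zc_1c_2+(1-\alpha m_\pm)\,c_1+\big[1-(1-\alpha)m_\mp\big]c_2+\mu\,,
\end{aligned}
\end{equation}
where $m_\pm=\tfrac12\big[\hat s-z-w\pm\sqrt{\lambda(\hat s,z,w)}\big]$. The $\gamma^2$ terms cancel in $\nu+q_n$, so $\tau(\mu+\nu+q_n)$ is a linear form in $c_1,c_2$. The polynomials that do not contain $M$ depend only on $\gamma=c_2/\tau$. At fixed $\alpha$ they split into linear forms in $c_1,c_2$. All factors are thus linear in $c_1$, and $c_2$ can be integrated last.

Since the integrals in (i) converge absolutely, the remaining $\alpha$ integral converges in both branches. This gives the second result:
\begin{quote}
\textit{Every Laurent coefficient of every integral in $\mathcal B_{1N}$ and $\mathcal B_{2N}$ is a convergent integral over $0<\alpha<1$ of a function that is polylogarithmic in $\alpha$ and the invariants.}
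\end{quote}

As an example, take the crossed triangle in $\mathcal B_{1N}$ at $d=4$. Its $l_2$ loop equals $\int d\alpha\,d\gamma\,d\tau\,\tau^{-1}D_0^{-2}$. The $l_1$ loop follows from Eq.~\eqref{eq:T0} with $(z,q_2)\rightarrow(\hat s,q_1)$, and we obtain
\begin{equation}
\label{eq:crossed}
I(1,0,1,0,1,1,1,1,0)\big|_{\epsilon=0}=\int_0^1d\alpha\int_0^\infty\frac{dc_1\,dc_2}{E_+E_-}\,\log\Big[1+\frac{E_+E_-}{\hat s\,(1+\tau)(\mu\tau+zc_1c_2)}\Big]\,.
\end{equation}
The $c_1$ integration produces the denominator
\begin{equation}
[E_+,E_-]=-\sqrt{\lambda(\hat s,z,w)}\,\Big\{z(1-\alpha)c_2^2+\big[1-\alpha(1-\alpha)(\hat s-z-w)\big]c_2+\alpha\mu\Big\}\,.
\end{equation}
The $c_2$ integration then produces the inverse square root of the discriminant of the braces. With $\sigma_\pm=(\sqrt{\hat s}\pm\sqrt z)^2$, this discriminant is the quartic
\begin{equation}
\label{eq:quartic}
\big[1-(\sigma_+-w)\,\alpha(1-\alpha)\big]\big[1-(\sigma_--w)\,\alpha(1-\alpha)\big]\,.
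\end{equation}

To see that the elliptic curve is intrinsic, we compute maximal cuts in four dimensions, loop by loop \cite{FP}. The quadruple cut of the box with lines $5$--$8$ is proportional to $(\det Y)^{-1/2}$. Here $Y_{mn}$ is the squared momentum entering between lines $m$ and $n$ plus their two squared masses. In both families $Y_{55}=Y_{66}=2$, $Y_{56}=2+w$, $Y_{77}=Y_{88}=0$ and $Y_{78}=p^2$.

In $\mathcal B_{1N}$ we take the sector of Eq.~\eqref{eq:crossed}. On $D_1=D_3=0$ we have $Y_{67}=Y_{58}=1$, $Y_{57}=1+X$ and $Y_{68}=1+X'$. The variables $X=(l_1-p_4)^2$ and $X'=(l_1-p_3)^2$ obey $X+X'=z+w-\hat s$. With $\zeta=X-X'$,
\begin{equation}
\label{eq:E1}
\begin{aligned}
\det Y&=\lambda(1+X-z,\,1+X'-z,\,zw-XX')=\tfrac1{16}\,(\zeta^2-\zeta_+^2)(\zeta^2-\zeta_-^2)\,,\\
\zeta_\pm^2&=(w-\sigma_\pm)(w+4-\sigma_\mp)\,.
\end{aligned}
\end{equation}
The two-particle phase space is uniform in $\zeta$. The cut is therefore proportional to the elliptic period $\oint d\zeta/\sqrt{\det Y}$. For any fixed $z\neq0$, its modulus $\zeta_+^2/\zeta_-^2$ is not constant.

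In $\mathcal B_{2N}$ we take the sector with lines $2,3,5,6,7,8$. Put $K=l_1+p_1$, so that the outer cuts read $K^2=(K+p_3)^2=0$. Define $X=-2K\cdot p_1$ and $X'=(K-p_4)^2$. Then $Y_{68}=1$, $Y_{67}=1+X$, $Y_{58}=1+X'$ and $Y_{57}=1+X+X'+y-w$. Since $Y_{78}=0$,
\begin{equation}
\det Y=(Y_{67}Y_{58}-Y_{68}Y_{57})^2=(XX'+w-y)^2\,.
\end{equation}
The outer measure is proportional to $dX\,dX'/\sqrt{\mathcal G}$, where $\mathcal G$ is the determinant of twice the Gram matrix of $(K,p_1,p_3,p_4)$,
\begin{equation}
\mathcal G=\big[(x+y)X+(x-z)X'+zy-wx\big]^2-4z\,(X-x+z)\big[wX-(y-w)(X'-w)\big]\,.
\end{equation}
The residue at $X'=(y-w)/X$ is $dX/\sqrt{\mathcal P}$, with the quartic
\begin{equation}
\label{eq:E2}
\begin{aligned}
\mathcal P={}&\big[(x+y)X^2+(zy-wx)X+(x-z)(y-w)\big]^2\\
&-4zX(X-x+z)\big[wX^2+w(y-w)X-(y-w)^2\big]\,.
\end{aligned}
\end{equation}
At $w=0$ and $X=\sqrt y\,\tilde X$, it has the expansion
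\begin{equation}
\mathcal P/y^2=\big(x\tilde X^2+z\sqrt y\,\tilde X+x-z\big)^2-4z(x-z)\sqrt y\,\tilde X+\mathcal O(y)\,.
\end{equation}
For $z\neq0$ and generic $x$, the four roots are distinct at small $y\neq0$ and collide in two pairs as $y\rightarrow0$. This cut is therefore also an elliptic period with non-constant modulus.

Cut integrals satisfy the same differential equations as uncut ones \cite{PT}. Suppose a transformation, algebraic in the invariants and rational in $\epsilon$, brought these equations to canonical $d\log$ form. Every Laurent coefficient of a cut would then be a combination of iterated integrals of algebraic one-forms, with algebraic coefficients. A finite-index subgroup of the monodromy group would act on it unipotently. However, the monodromy of an elliptic family with non-constant modulus has finite index in $\mathrm{SL}(2,\mathbb Z)$, so it has no unipotent subgroup of finite index. This gives the third result:
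\begin{quote}
\textit{Neither $\mathcal B_{1N}$ nor $\mathcal B_{2N}$ can be brought to canonical $d\log$ form by an algebraic change of basis.}
\end{quote}
This statement concerns the differential systems. It does not exclude that particular Laurent coefficients are polylogarithmic.

\section{Analytic extension and cross-checks}
\label{sec:6}
For the planar branches $\mathcal C_1$ and $\mathcal C_2$ with a $ZZH$ vertex, Ref.~\cite{Li} obtains canonical bases as finite limits $z\rightarrow-1$ of combinations of the MIs of $\mathcal B_1$ and $\mathcal B_2$. Analytic continuations and finite limits of polylogarithmic functions are polylogarithmic \cite{HyperInt}. The result of Section~\ref{sec:4} therefore extends to all four planar topologies. The curves \eqref{eq:E1} and \eqref{eq:E2} remain elliptic with varying modulus at $z=-1$, so the obstruction also holds for the non-planar $ZZH$ topologies. Our one-fold representations, on the other hand, are established only in the Euclidean region, which does not contain $z=-1$.

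We have checked the formulas analytically in four ways.
\begin{itemize}
\item Equations~\eqref{eq:Delta} and \eqref{eq:nested} and Appendix~\ref{app:B} reproduce all five radicals of Ref.~\cite{Li} without using its differential equations.

\item The pole of $J_2$ comes from $l_1=P_2$. Equation~\eqref{eq:disp} then gives
\begin{equation}
\epsilon^3z(y-w)J_2=-\epsilon^2(y-w)\int_0^1\frac{d\alpha}{q_2}\,\log\frac{1+\alpha y}{\mu}+\mathcal O(\epsilon^3)\,.
\end{equation}
The coefficient of $\epsilon^2$ equals $\log^2(1+\ww)$ at $y=0$. Its differential in $y$ is
\begin{equation}
\log(1+\ww)\,\dlog\frac{y-\ww}{y+\ww/(1+\ww)}+\log(1+y)\,\dlog\frac{y}{y^2-wy-w}\,.
\end{equation}
Both agree with the expression for $g_{47}$ in Appendix C of Ref.~\cite{Li}.

\item For $x=y=z=w\rightarrow\infty$, $-J$ becomes the massless two-loop kite integral. The $M$ integral in Eq.~\eqref{eq:lead} gives
\begin{equation}
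-zJ\rightarrow\int_0^1d\alpha\,\Big[\frac{\log\alpha\log(1-\alpha)}{\alpha(1-\alpha)}-\frac1\alpha\,\mathrm{Li}_2\Big(\frac{\alpha}{\alpha-1}\Big)-\frac1{1-\alpha}\,\mathrm{Li}_2\Big(\frac{\alpha-1}{\alpha}\Big)\Big]\,.
\end{equation}
Each term contributes $2\zeta(3)$, and the sum is the known value $6\zeta(3)$.

\item The substitution $\zeta=(2\alpha-1)\sqrt{\lambda(\hat s,z,w)}$ maps the roots of the quartic \eqref{eq:quartic} to those of \eqref{eq:E1}. Direct integration and the maximal cut thus give the same curve. At $z=0$, both \eqref{eq:E1} and \eqref{eq:E2} are perfect squares, in line with the polylogarithmic result for $gg\rightarrow Hg$ \cite{BPST}.
\end{itemize}

\section{Summary}
\label{sec:7}
We have studied the two-loop light-fermion EW integrals for $gg\rightarrow ZH$ to all orders in $\epsilon$. Every planar integral evaluates to GPLs through a fixed sequence of substitutions and integrations. The nested radicals are values of a single square root that is rationalized in parameter space, so they need not be rationalized in the kinematics. Equation~\eqref{eq:allorder} gives $g_{46}$, $g_{50}$ and $g_{51}$ to all orders, and Eqs.~\eqref{eq:final} and \eqref{eq:rec} give their leading coefficients as GPLs. For the non-planar $WWH$ topologies, all integrations but one can be done in terms of GPLs. The elliptic curves \eqref{eq:E1} and \eqref{eq:E2} show that a canonical $d\log$ treatment cannot be extended to them.

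We have not tabulated the expanded GPL expressions for the remaining MIs, and we have made no numerical evaluation. These steps, together with an explicit continuation to the physical region, remain to be done before the results are used in the NLO EW amplitude.

\appendix
\section{One-loop triangle}
\label{app:A}
Consider a one-loop integral with $N_l$ lines of unit index, and let $Y$ be defined as in Section~\ref{sec:5}. The integration-by-parts identity generated by $l-P_i$ states that, under the integral sign,
\begin{equation}
\label{eq:ibp}
\sum_j\frac{Y_{ij}}{D_j}=N_l+1-d+\sum_{j\neq i}\frac{D_i}{D_j}\,.
\end{equation}
Let $W_n$ be the bubble with lines $0$ and $n$, let a superscript $(j)$ denote a dot on line $j$, and put $A_n=M+q_n$. For $i=n$ and $i=0$, Eq.~\eqref{eq:ibp} gives
\begin{equation}
A_nW_n^{(0)}=(2\epsilon-1)W_n+\Gamma(\epsilon)M^{-\epsilon}\,,\qquad 2MW_n^{(0)}+A_nW_n^{(n)}=(2\epsilon-1)W_n\,.
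\end{equation}
Define $\beta_n=\epsilon\,q_nW_n^{(0)}/\Gamma(1+\epsilon)$. Subtracting the two relations, and differentiating the first with $\partial_MW_n=-W_n^{(0)}$, we find
\begin{equation}
\label{eq:beta}
A_n\big(W_n^{(0)}+W_n^{(n)}\big)=\Gamma(\epsilon)\big(2\beta_n-M^{-\epsilon}\big)\,,\qquad
\partial_M\beta_n=-\frac{2\epsilon\,\beta_n}{A_n}-\epsilon M^{-\epsilon}\Big(\frac1M-\frac1{A_n}\Big)\,.
\end{equation}
For the triangle, $Y_{00}=2M$, $Y_{0n}=A_n$, $Y_{23}=z$ and $Y_{22}=Y_{33}=0$. We add the identities for $i=0,2,3$ with weights $-z,\,A_3,\,A_2$. The triangles with a dot on a massless line cancel. The dotted massless bubble equals $-\Gamma(\epsilon)c_\epsilon z^{-1-\epsilon}$, and hence
\begin{equation}
\label{eq:T0}
C\,T^{(0)}=-C\,\partial_MT=\epsilon\,(\partial_MC)\,T+\Gamma(\epsilon)\big[c_\epsilon z^{-\epsilon}-M^{-\epsilon}+\beta_2+\beta_3\big]\,.
\end{equation}
At $\epsilon=0$ this reduces to $T^{(0)}=\log\rho/C$. For small $\epsilon$, both $A_n^{2\epsilon}\beta_n$ and $C^\epsilon T$ vanish as $M\rightarrow\infty$. Integrating Eqs.~\eqref{eq:beta} and \eqref{eq:T0} from infinity gives Eq.~\eqref{eq:T}.

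\section{Explicit expressions of the GPL weights}
\label{app:B}
The endpoint values in Eq.~\eqref{eq:rec} are
\begin{equation}
\rho(1)=\frac{v+y}{z}\,,\qquad \rho(1/v)=\frac{(v+y)(v+vx-x)}{z\,(v^2+wv-w)}\,,
\end{equation}
where $v^2+wv-w=(v-1/e_+)(v-1/e_-)$. Put $N_3=N+vN_0$, and let $\doteq$ denote equality up to a factor independent of $v$. The non-constant differences are
\begin{align}
1-e_M&\doteq v\,,& 1-e_A&\doteq\frac{v}{v-x}\,,\nonumber\\
1-e_C&\doteq\frac{v\,(v+y-z)}{N}\,,& 1/v-e_0&\doteq\frac1v\,,\nonumber\\
1/v-e_\pm&\doteq\frac{v-1/e_\pm}{v}\,,& 1/v-e_M&\doteq\frac{v^2+wv-w}{v}\,,\nonumber\\
1/v-e_A&\doteq\frac{v+vx-x}{v\,(v-x)}\,,& 1/v-e_C&\doteq\frac{N_3}{vN}\,,\nonumber\\
e_M-e_0&\doteq v+w\,,& e_M-e_\pm&\doteq v-1/e_\pm\,,\\
e_A-e_0&\doteq\frac1{v-x}\,,& e_A-e_\pm&\doteq\frac{e_\pm v+e_\mp x}{v-x}\,,\nonumber\\
e_A-e_M&\doteq\frac{v\,(v-x+w)}{v-x}\,,& e_C-e_0&\doteq\frac{N_0}{N}\,,\nonumber\\
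e_C-e_\pm&\doteq\frac{N_\pm}{N}\,,& e_C-e_M&\doteq\frac{v\,(v+y)(v-x+w)}{N}\,,\nonumber\\
e_C-e_A&\doteq\frac{v\,(v-x+w)}{(v-x)\,N}\,.\nonumber
\end{align}
The nonzero points $v_i$ that are rational in $(x,y,z,\ww)$ are therefore
\begin{equation}
\begin{gathered}
x\,,\quad -y\,,\quad -w\,,\quad x-w\,,\quad z-y\,,\quad \frac{x}{1+x}\,,\quad \frac{zw-xy}{x-z}\,,\\
-\ww\,,\quad \frac{\ww}{1+\ww}\,,\quad x(1+\ww)\,,\quad \frac{x}{1+\ww}\,.
\end{gathered}
\end{equation}
The other eight are the roots of $N$, $N_3$, $N_+$ and $N_-$, in that order:
\begin{equation}
\begin{gathered}
\frac{x-y\pm r_2}{2}\,,\qquad \frac{x-y-xy+zw\pm r_3}{2\,(1+x-z)}\,,\\
\frac{x-y}{2}+\frac{z-x\pm r_4/\ww}{2e_+}\,,\qquad \frac{x-y}{2}+\frac{z-x\pm r_5/\ww}{2e_-}\,.
\end{gathered}
\end{equation}
If $v^\pm$ is the pair belonging to $N$, $N_+$ or $N_-$, the corresponding kernel $r_2\,dv/N$ or $r_{4,5}\,dv/(\ww N_\pm)$ in Eq.~\eqref{eq:final} equals $\dlog[(v-v^+)/(v-v^-)]$.

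\end{document}
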